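\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{asser}[theorem]{Assertion}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mi}{{\mathbf{-1}}}
\newcommand{\pl}{{\mathbf{+1}}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Metastability of the Ising model in arbitrary dimension]
{Metastability of the Ising model in arbitrary dimension: critical
droplets and sharp transition time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Metropolis dynamics of the Ising model on a torus of
dimension $d\ge 2$, under a magnetic field $0<h<1$ outside an explicit
discrete set. We determine all the critical droplets and prove, in the
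zero-temperature limit, an Eyring--Kramers formula with an explicit
pre-factor. Both questions were open for $d\ge 4$. The torus may be
fixed, or may grow at a small exponential rate with the inverse
temperature.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model at very low temperature, started with all spins opposed
to a weak magnetic field, is the basic example of metastability on a
lattice. Neves and Schonmann \cite{ns} showed that in two dimensions the
system escapes by producing a critical droplet, a rectangle with one
more spin on a longer side. Ben Arous and Cerf \cite{bc} treated
dimension three, building on the study of minimal polyominoes in
\cite{ac}. Bovier and Manzo \cite{bm} applied the potential-theoretic
approach of \cite{begk1, begk2} to these two cases and expressed the
pre-factor of the mean transition time as a weighted count of critical
droplets; see also \cite[Chapter 17]{bh}, and \cite{bhs} for large
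planar volumes.

Much less is known for $d\ge 4$. Neves \cite{n} found the energy barrier
and exhibited droplets which attain it. Bovier and Manzo showed that the
pre-factor is asymptotically constant, and noted that the energy
landscape was not understood well enough to compute it. Cerf and Manzo
\cite[Sections 1.1 and 1.2]{cm} record as unproved that the droplets of
Neves are the only critical ones. They also name, among the main
obstacles in high dimension, the difficulty of deciding whether a
cluster shrinks or grows. To our knowledge, neither the critical
droplets nor the pre-factor have been determined since. Sets of minimal
perimeter are in general far from unique \cite{ms}, and the uniqueness
theorem of Lev and Rudnev \cite{lr} concerns the volumes of quasi-cubes,
which are not the relevant ones when $d\ge 3$.

In their work on the planar Blume-Capel model, Landim and Lemire
\cite{ll} showed how little of the landscape is needed for such
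questions. They solve an isoperimetric problem at a single volume, one
unit below the critical one. They then discard all unfavorable exits by
bounding a hitting probability by a ratio of capacities, and compute the
weight of the remaining exits by reversibility. The tube of typical
trajectories is never described.

We use this scheme to solve both problems in every dimension. A critical
droplet turns out to be a tower of boxes of dimensions
$d,d-1,\dots,1$, each lying on a largest face of the previous one. The
first critical droplet which the chain visits is asymptotically uniform,
and the transition time is asymptotically exponential, with an explicit
mean.

Two new geometric results are required. The first identifies all sets of
minimal perimeter at the volume just below the critical one. The second
states that a tower which uses a smaller face at some level is a dead
end, although it has exactly the critical energy. Both are obtained by
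replacing two sets by their union and their intersection.

Section \ref{sec2} contains the statements, and Section \ref{sec3} the
tools from potential theory. The isoperimetric problem is solved in
Section \ref{sec4}, and the critical droplets are identified in Section
\ref{sec5}. We compute the capacity in Section \ref{sec6} and the
transition time in Section \ref{sec7}.

\section{Notation and main results}
\label{sec2}

Fix $d\ge 2$ and $0<h<1$, and let $\Lambda=(\bb Z/L\bb Z)^d$. We
identify a configuration $\sigma\in\Omega=\{-1,+1\}^\Lambda$ with its
set of plus spins, and write $\mi=\varnothing$, $\pl=\Lambda$. For a
finite subset $A$ of $\Lambda$ or of $\bb Z^k$, the perimeter $P(A)$ is
the number of nearest-neighbor bonds with exactly one endpoint in $A$.
The energy is
\begin{equation*}
\bb H(A)\;=\;P(A)-h|A|\;.
\end{equation*}
On $\Omega$ this is, up to an additive constant, the Hamiltonian
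$-\frac12\sum_{x\sim y}\sigma(x)\sigma(y)-\frac h2\sum_x\sigma(x)$.

Write $\sigma\sim\eta$ if the two configurations differ at one site. The
Metropolis dynamics $\sigma(t)$ jumps from $\sigma$ to each
$\eta\sim\sigma$ at rate $\exp\{-\beta[\bb H(\eta)-\bb H(\sigma)]_+\}$.
It is reversible for the Gibbs probability measure
$\mu(\sigma)=\mu(\mi)e^{-\beta\bb H(\sigma)}$. We denote by
$\bb P_\sigma$, $\bb E_\sigma$ its law and expectation from $\sigma$, by
$\tau_{\mc A}$ the hitting time of $\mc A\subset\Omega$, and by
$\tau^+_{\mc A}$ the first time in $\mc A$ from the first jump on. A
path is a sequence $\sigma_0\sim\dots\sim\sigma_n$, and its height is
$\max_i\bb H(\sigma_i)$. A path from $\mi$ to $\pl$ of minimal height is
called optimal.

For $2\le k\le d$, let
\begin{equation*}
\ell_k=\Big\lfloor\frac{2(k-1)}h\Big\rfloor\;,\quad
\alpha_k=(\ell_k+1)\Big(k-1-\frac{h\ell_k}2\Big)\in[0,k-1)\;,\quad
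a_k=\lceil\alpha_k\rceil\;.
\end{equation*}
Throughout the article we assume that
\begin{equation}
\label{hyp}
\alpha_k\notin\bb Z\quad\text{for all }2\le k\le d\;,
\end{equation}
so that $1\le a_k\le k-1$. The excluded fields are rational and
accumulate only at $0$. For $d=2$, \eqref{hyp} is the usual condition
$2/h\notin\bb Z$.

A \emph{box} of $\bb Z^k$ is a product of $k$ finite nonempty intervals,
whose cardinalities are its sides. It is a \emph{quasi-cube} if its
sides differ by at most one. The sites outside a box and adjacent to it
form its $2k$ \emph{faces}, which we regard as boxes of $\bb Z^{k-1}$. A
copy of a set is its image under a lattice isometry.

Let $Q_1$ be a single site of $\bb Z$. For $k\ge2$, let
$Q_k\subset\bb Z^k$ be a quasi-cube with $a_k$ sides $\ell_k+1$ and
$k-a_k$ sides $\ell_k$. Its faces are \emph{large} or \emph{small}
according as they are orthogonal to a short or to a long side. Set
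\begin{equation*}
m_k=\sum_{i=1}^k|Q_i|\;,\qquad \Gamma_k=\sum_{i=1}^k\bb H(Q_i)\;,
\end{equation*}
the energy of $Q_i$ being computed in $\bb Z^i$.

For $1\le i\le k$, a \emph{tower} $(B_k,\dots,B_i)$ in $\bb Z^k$ is
defined recursively. If $i=k$, it is a box $B_k$. If $i<k$, it is the
union of a box $B_k$ and of a tower $(B_{k-1},\dots,B_i)$ contained in a
face $\Phi_k$ of $B_k$. We introduce three families of towers in which
every $B_j$ is a copy of $Q_j$:
\begin{itemize}
\item $\mf P_k$, those of the form $(B_k,\dots,B_2)$;
\item $\mf S_k$, those of the form $(B_k,\dots,B_1)$;
\item $\mf C_k$, the elements of $\mf S_k$ in which all the faces
$\Phi_2,\dots,\Phi_k$ are large.
\end{itemize}

\begin{theorem}
\label{mt1}
A subset of $\bb Z^d$ with $m_d-1$ sites has minimal perimeter among the
sets of that volume if and only if it belongs to $\mf P_d$.
\end{theorem}

From now on $L>2m_d$, and $\mf P$, $\mf S$, $\mf C\subset\Omega$ are the
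images of $\mf P_d$, $\mf S_d$, $\mf C_d$ in the torus. The next result
says that $\mf C$ is the set of critical droplets. In the language of
\cite{mnos}, it is the unique minimal gate.

\begin{theorem}
\label{mt2}
Every optimal path has height $\Gamma_d$ and visits $\mf C$. For each
$\xi\in\mf C$ there is an optimal path on which $\xi$ is the only
configuration of energy $\Gamma_d$.
\end{theorem}

The positive constants $C$, $c$, $c_0$, $\varepsilon$ depend only on $d$
and $h$. The next three statements hold for a small enough $c_0$, as
$\beta\to\infty$, uniformly in the range
\begin{equation}
\label{range}
2m_d\;<\;L\;\le\;e^{c_0\beta}\;,
\end{equation}
and $o(1)$ stands for a quantity bounded by $Ce^{-c\beta}$.

For $\xi\in\mf C$, let $\omega(\xi)=1/2$ if $B_1$ is an endpoint of the
segment $\Phi_2$, and $\omega(\xi)=2/3$ otherwise. Let $\omega=0$ on
$\mf S\setminus\mf C$.

\begin{proposition}
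\label{mt3}
We have $\bb P_\mi[\tau_{\mf C}<\tau_\pl]=1+o(1)$. Moreover, for
$\xi\in\mf C$ and $\zeta\in\mf S$,
\begin{equation*}
\bb P_\mi[\sigma(\tau_{\mf C})=\xi]=\frac{1+o(1)}{|\mf C|}\;,\qquad
\bb P_\zeta[\tau_\pl<\tau_\mi]=\omega(\zeta)+o(1)\;.
\end{equation*}
\end{proposition}

For $3\le k\le d$, let $g_k=\ell_k-\ell_{k-1}$, and let $\nu_k$ be the
coefficient of $t^{a_{k-1}+1}$ in the polynomial
\begin{equation}
\label{nu}
\big(g_k+2+(g_k+1)t\big)^{a_k}\,\big(g_k+1+g_kt\big)^{k-1-a_k}\;.
\end{equation}
Define
\begin{equation*}
K_d\;=\;\frac{4(2\ell_2+1)}3\,\binom d{a_d+1}\,
\prod_{k=3}^d2\,(a_k+1)\,\nu_k\;.
\end{equation*}
With $\lambda(\sigma)$ the total jump rate out of $\sigma$, the capacity
between two disjoint sets is
$\Cap(\mc A,\mc B)=\sum_{\sigma\in\mc A}\mu(\sigma)\lambda(\sigma)
\bb P_\sigma[\tau_{\mc B}<\tau^+_{\mc A}]$.

\begin{proposition}
\label{mt4}
We have
$\Cap(\mi,\pl)=(1+o(1))\,K_d\,|\Lambda|\,\mu(\mi)\,e^{-\beta\Gamma_d}$.
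\end{proposition}

\begin{theorem}
\label{mt5}
The mean transition time satisfies
\begin{equation*}
\bb E_\mi[\tau_\pl]\;=\;\big(1+o(1)\big)\,
\frac{e^{\beta\Gamma_d}}{K_d\,|\Lambda|}\;\cdot
\end{equation*}
Under $\bb P_\mi$, the variable $\tau_\pl/\bb E_\mi[\tau_\pl]$ converges
in law to a mean-one exponential variable. The spectral gap of the chain
is $(1+o(1))/\bb E_\mi[\tau_\pl]$.
\end{theorem}

For instance, if $d=4$ and $h=0.7$, the boxes $Q_4$, $Q_3$, $Q_2$ measure
$9\times9\times8\times8$, $6\times6\times5$ and $3\times2$, and
$\Gamma_4=1340.3$, $K_4=737280$.

\begin{remark}
For $d=2$ we recover the constant of \cite{bh, ll}. As $h\to0$, $K_d$ is
of order $h^{-d(d-1)/2}$. For $d=3$, two of the three powers of $1/h$
count the positions of the planar droplet on the face. The formula
displayed in the preprint version of \cite{bm} contains only one of
these two.
\end{remark}

\begin{remark}
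Theorem \ref{mt1} fails for $d=3$, $h=3/2$. Then $Q_3$ and $Q_2$ measure
$3\times3\times2$ and $2\times1$, and the box $2\times2\times5$ has the
same volume $20$ and perimeter $48$ as the elements of $\mf P_3$. The
uniqueness statement in the abstract of \cite{ac} therefore needs a
restriction on the volume. We do not rely on it.
\end{remark}

\section{Estimates for reversible Markov chains}
\label{sec3}

This section recalls the scheme of \cite[Sections 3 and 4]{ll}, whose
ingredients go back to \cite{begk1, begk2, bm}. For $\sigma\sim\eta$,
let $\mathsf c(\sigma,\eta)=\min\{\mu(\sigma),\mu(\eta)\}$. The
Dirichlet form is
$\mc D(\varphi)=\sum\mathsf c(\sigma,\eta)[\varphi(\eta)-\varphi(\sigma)]^2$,
the sum running over unordered pairs $\sigma\sim\eta$. The capacity
$\Cap(\mc A,\mc B)$ is symmetric. It is the minimum of $\mc D$ over the
functions equal to $1$ on $\mc A$ and to $0$ on $\mc B$.

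\begin{lemma}
\label{l1}
Let $\mc A$, $\mc B$ be disjoint sets and $\eta\notin\mc A\cup\mc B$.
Suppose that $\eta$ is joined to $\mc B$ by a path with at most
$|\Lambda|$ steps and height at most $E$. Then
\begin{equation*}
\bb P_\eta[\tau_{\mc A}<\tau_{\mc B}]\;\le\;
\frac{\Cap(\eta,\mc A)}{\Cap(\eta,\mc B)}\;\le\;
|\Lambda|^2\sum_{\sigma\in\mc A}e^{-\beta(\bb H(\sigma)-E)}\;.
\end{equation*}
\end{lemma}

\begin{proof}
By renewal at $\eta$, the probability equals
$\bb P_\eta[\tau_{\mc A}<\tau^+_{\mc B\cup\{\eta\}}]/
\bb P_\eta[\tau_{\mc A\cup\mc B}<\tau^+_\eta]$, which gives the first
bound. As $\lambda\le|\Lambda|$, we have
$\Cap(\mc A,\eta)\le|\Lambda|\mu(\mc A)$. We may take the path
self-avoiding, and the Cauchy--Schwarz inequality along it yields
$\Cap(\eta,\mc B)\ge|\Lambda|^{-1}\mu(\mi)e^{-\beta E}$.
\end{proof}

For a set $\mc A$ which contains neither $\mi$ nor $\pl$, and for
$\xi\in\mc A$, let
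\begin{equation}
\label{J}
J_{\mc A}(\xi)\;=\;\sum_{\eta\sim\xi}\mathsf c(\xi,\eta)\,
\bb P_\eta[\tau_\mi<\tau_{\mc A}]\;.
\end{equation}

\begin{lemma}
\label{l2}
We have $\Cap(\mi,\mc A)=\sum_{\xi\in\mc A}J_{\mc A}(\xi)$, and under
$\bb P_\mi$ the law of $\sigma(\tau_{\mc A})$ is proportional to
$J_{\mc A}$. If every path from $\mi$ to $\pl$ visits $\mc A$, then
\begin{equation*}
\Cap(\mi,\pl)\;=\;\sum_{\xi\in\mc A}J_{\mc A}(\xi)\,
\bb P_\xi[\tau_\pl<\tau_\mi]\;.
\end{equation*}
\end{lemma}

\begin{proof}
Reversing the trajectories from $\xi$ to $\mi$ shows that
$J_{\mc A}(\xi)/\mu(\mi)\lambda(\mi)$ is the probability that an
excursion from $\mi$ reaches $\mc A$ and enters it at $\xi$. The three
claims follow from the strong Markov property.
\end{proof}

We shall also need the occupation formula \cite[Proposition 6.10]{bl}:
\begin{equation}
\label{occ}
\bb E_\mi\Big[\int_0^{\tau_\pl}\mathbf 1\{\sigma(t)=\eta\}\,dt\Big]
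\;=\;\frac{\mu(\eta)\,\bb P_\eta[\tau_\mi<\tau_\pl]}{\Cap(\mi,\pl)}\;\cdot
\end{equation}

A quantity is called \emph{negligible}, and is denoted by $\mf r$, if it
is bounded in absolute value by $CL^Ce^{-c\beta}$. This property is
preserved under multiplication by a fixed power of $L$. Only finitely
many such bounds occur below, with constants that do not depend on
$c_0$. We choose $c_0$ last, so that all of them are $o(1)$ in the range
\eqref{range}.

\section{Proof of Theorem \ref{mt1}}
\label{sec4}

Let $p_k(n)$ be the least perimeter of a subset of $\bb Z^k$ with $n$
sites, and call \emph{minimizers} the sets which attain it. Thus
$p_k(0)=0$, and $p_1(n)=2$ for $n\ge1$. For a quasi-cube $B$, let $B^+$
be its union with one of its largest faces. Starting from a single site,
the map $B\mapsto B^+$ produces a copy of every quasi-cube.

The value of $p_k$ is known (\cite[Theorem 3]{n}; see also
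\cite{bol, lr}). If $k\ge2$ and $F$ is a largest face of a quasi-cube
$B\subset\bb Z^k$, then
\begin{equation}
\label{iso}
p_k(|B|+j)\;=\;P(B)+p_{k-1}(j)\;,\qquad 0\le j\le|F|\;.
\end{equation}
This is the only isoperimetric result which we take from the literature.

We use three elementary facts. First, if $X$ lies in a face of a box
$B\subset\bb Z^k$, then
\begin{equation}
\label{add}
P(B\cup X)\;=\;P(B)+P(X)\;,
\end{equation}
where $P(X)$ is computed in $\bb Z^{k-1}$. Second, if $e(X,Y)$ is the
number of bonds between $X\setminus Y$ and $Y\setminus X$, then
\begin{equation}
\label{sub}
P(X)+P(Y)\;=\;P(X\cap Y)+P(X\cup Y)+2e(X,Y)\;.
\end{equation}
Third, translating two minimizers so that they are disjoint and
adjacent gives
\begin{equation}
\label{strict}
p_k(a+b)\;<\;p_k(a)+p_k(b)\;,\qquad a,b\ge1\;.
\end{equation}

\begin{asser}
\label{chain}
Let $B\subset B'$ be quasi-cubes of $\bb Z^k$. One can pass from $B$ to
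$B'$ by adding one site at a time, all intermediate sets being
minimizers.
\end{asser}

\begin{proof}
This is clear for $k=1$. Let $k\ge2$ and $B\ne B'$, and let $b$ be the
shortest side of $B$. Some side of $B$ of length $b$ is shorter than the
corresponding side of $B'$. Indeed, otherwise no side of $B'$ would
exceed $b+1$, and $B'$ would equal $B$. Hence $B'$ contains a largest
face of $B$. This face is a quasi-cube, and by induction on $k$ we can
fill it through minimizers, starting from one site. By \eqref{iso} and
\eqref{add}, this leads from $B$ to $B^+$ through minimizers. Iterate.
\end{proof}

Let $k\ge2$. Given a coordinate direction, a finite set
$A\subset\bb Z^k$ decomposes into slices $A_t\subset\bb Z^{k-1}$,
$t\in\bb Z$, and
\begin{equation}
\label{slice}
P(A)\;=\;\sum_tP(A_t)+\sum_t|A_t\,\triangle\,A_{t+1}|\;.
\end{equation}
The first and the last nonempty slices are called \emph{extreme}. If
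$A'$ is obtained from $A$ by removing an extreme slice $X$, then
\eqref{slice} gives
\begin{equation}
\label{peel}
P(A)\;\ge\;P(A')+P(X)\;,
\end{equation}
with equality if and only if $X$ is contained in the adjacent slice.

For a list $\mathbf n=(n_1,\dots,n_r)$ of nonnegative integers, let
\begin{equation*}
W_k(\mathbf n)\;=\;2\max_tn_t+\sum_tp_{k-1}(n_t)\;.
\end{equation*}
By Assertion \ref{chain}, there are nested minimizers of $\bb Z^{k-1}$
with volumes $n_t$. Piled up in decreasing order they form a set, the
\emph{stack} of $\mathbf n$, of perimeter $W_k(\mathbf n)$. Hence
\begin{equation}
\label{stack}
p_k(n_1+\dots+n_r)\;\le\;W_k(\mathbf n)\;.
\end{equation}
We call the list \emph{tight} if equality holds, that is, if its stack
is a minimizer.

The last sum in \eqref{slice} is at least $2|\bigcup_tA_t|$, and also at
least the total variation of $t\mapsto|A_t|$. Both are at least
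$2\max_t|A_t|$. Together with \eqref{strict}, this gives
$p_k\ge p_{k-1}$. Together with \eqref{stack}, it shows that a minimizer
$A$ has the following properties, in every direction.
\begin{itemize}
\item[(M)] The list $(|A_t|)$ is tight, every slice is a minimizer, and
$|\bigcup_tA_t|=\max_t|A_t|$. The sequence $|A_t|$ is unimodal, so the
nonempty slices are consecutive and one of the smallest of them is
extreme.
\end{itemize}

\begin{asser}
\label{super}
Let $T=(B_k,\dots,B_i)$ be a tower with $2\le i\le k$, and let
$A\supset T$ be finite. Then $P(A)\ge P(T)+p_{i-1}(|A\setminus T|)$. If
$i=k$ and equality holds, then $A\setminus T$ is a minimizer of
$\bb Z^{k-1}$ contained in a face of $T$.
\end{asser}

\begin{proof}
Reduce $A$ to $B_k$ by successively removing extreme slices
$X_1,\dots,X_s$, in various directions, which do not meet $B_k$. By
\eqref{peel}, $P(A)\ge P(B_k)+\sum_uP(X_u)$.

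If $i=k$, the inequality follows from \eqref{strict}. Equality forces
$s\le1$, and the equality case of \eqref{peel} gives the last claim.

If $i<k$, begin with the slices parallel to $\Phi_k$ and on the same
side of $B_k$. One of the $X_u$ then contains $(B_{k-1},\dots,B_i)$.
Bound its perimeter by induction on $k$, bound the other perimeters by
$p_{i-1}(|X_u|)$, and apply \eqref{strict}.
\end{proof}

The next statement is a version of \cite[Theorem 2]{lr}. We include a
short proof.

\begin{asser}
\label{cube}
A minimizer $A\subset\bb Z^k$ with the volume of a quasi-cube $B$ is a
copy of $B$.
\end{asser}

\begin{proof}
We may assume that $k\ge2$ and $|B|\ge2$, and we argue by induction on
$|B|$. Let $b+1$ be the longest side of $B$. Write $B=B^-\cup F$, where
$B^-$ is a quasi-cube, $F$ is a largest face of $B^-$, and
$|F|=|B|/(b+1)$. As $|A|>b^k$, the set $A$ has at least $b+1$ nonempty
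slices in some direction. By (M), it has an extreme slice $X$ with
$|X|\le|F|$. With $A'$ as in \eqref{peel},
\begin{align*}
P(B^-)+p_{k-1}(|F|)\;=\;P(A)\;&\ge\;P(A')+P(X)\\
&\ge\;P(B^-)+p_{k-1}(|F|-|X|)+p_{k-1}(|X|)\;.
\end{align*}
By \eqref{strict}, $|X|=|F|$ and equality holds throughout. Hence $A'$
is a copy of $B^-$, and $X$ fills one of its largest faces.
\end{proof}

We turn to the boxes $Q_k$. Denote by $F_k$ a large face and by $f_k$ a
small face of $Q_k$. Since $h<1$,
\begin{equation*}
\ell_2\ge2\;,\qquad \ell_k\ge\ell_{k-1}+2\quad\text{for }k\ge3\;.
\end{equation*}
Thus $|Q_{k-1}^+|\le(\ell_{k-1}+1)^{k-1}<|f_k|$ for $k\ge3$. It follows
by induction that
\begin{equation}
\label{sizes}
m_{k-1}<|f_k|<|F_k|\;,\qquad m_k<|Q_k^+|\;,\qquad 2\le k\le d\;.
\end{equation}

\begin{asser}
\label{conn}
Let $3\le k\le d$ and $T\in\mf P_{k-1}$. Then $T$ has at most $\ell_k$
nonempty slices in each direction. If $T$ is contained in a box
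$\Phi\subset\bb Z^{k-1}$ whose sides are at least $\ell_k$, then
$\Phi\setminus T$ is connected.
\end{asser}

\begin{proof}
The tower $T=(B_{k-1},\dots,B_2)$ lies in a box with sides at most
$\ell_{k-1}+2\le\ell_k$, which proves the first claim.

Let $R$ be the projection of $B_{k-1}$ on the coordinate plane parallel
to $B_2$. It contains the projection of $T$, and its sides are smaller
than $\ell_k$. Cut $\Phi$ into two-dimensional sections parallel to this
plane. Each section meets at most one of the boxes $B_i$. So $T$ removes
from it either nothing or a rectangle which is strictly shorter in both
directions, and what remains is connected. The sections are linked to
one another by the sites which project on a fixed point outside $R$.
\end{proof}

We now prove, by induction on $k$, that the minimizers of volume $m_k-1$
in $\bb Z^k$ are the elements of $\mf P_k$. These towers are minimizers
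by \eqref{iso}, \eqref{add} and \eqref{sizes}. For $k=2$ the converse is
Assertion \ref{cube}.

In the rest of this section $k\ge3$, and the result is assumed in
dimension $k-1$. Write
\begin{equation*}
\ell=\ell_k\,,\quad q=|f_k|\,,\quad j=m_{k-1}-1\,,\quad p=p_{k-1}\,,
\quad n=m_k-1=(\ell+1)q+j\,.
\end{equation*}
Note that $0<j<q$. We apply \eqref{iso} to the quasi-cubes
$f_k\times\{1,\dots,s\}$, the second of which is a copy of $Q_k$:
\begin{equation}
\label{two}
p_k(sq+u)\;=\;2q+s\,p(q)+p(u)\;,\qquad s=\ell,\ \ell+1\,,\quad 0\le u\le q\;.
\end{equation}

\begin{asser}
\label{concave}
If $j<a\le b<q$ and $a+b=q+j$, then $p(a)+p(b)>p(q)+p(j)$.
\end{asser}

\begin{proof}
Apply \eqref{stack} to the list formed by $a$, $b$ and $\ell-1$ entries
equal to $q$. By \eqref{two},
\begin{equation}
\label{weak}
p(a)+p(b)\ge p(q)+p(j)\quad\text{whenever } a,b\le q\,,\ a+b=q+j\;.
\end{equation}
This weak inequality also follows from \cite[Lemma 1]{lr}.

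Suppose that equality holds for a pair as in the statement, and take
such a pair with $a$ minimal. By Assertion \ref{chain}, $f_k$ contains a
minimizer $Y$ of volume $b$. By the same assertion, started from a site
of $f_k\setminus Y$, it contains a minimizer $X\not\subset Y$ of volume
$a$. The volumes $a'=|X\cap Y|$ and $b'=|X\cup Y|$ satisfy $b'\le q$,
$a'+b'=q+j$ and $j\le a'<a$. By \eqref{sub} and \eqref{weak},
\begin{align*}
p(q)+p(j)\;&=\;P(X\cap Y)+P(X\cup Y)+2e(X,Y)\\
&\ge\;p(a')+p(b')\;\ge\;p(q)+p(j)\;.
\end{align*}
Hence $e(X,Y)=0$, the set $X\cap Y$ is a minimizer, and $a'=j$ by the
minimality of $a$. In particular $X\cup Y=f_k$, and
$T=X\cap Y$ belongs to $\mf P_{k-1}$ by the induction hypothesis. But
$f_k\setminus T$ is the union of the nonempty sets $X\setminus Y$ and
$Y\setminus X$, and no bond joins them. This contradicts Assertion
\ref{conn}.
\end{proof}

\begin{asser}
\label{lists}
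Let $\mathbf n$ be a tight list with sum $n$ and $r\ge\ell+1$ entries,
all positive. Its least entry $\delta$ is $j$ or $q$. If $\delta=j$,
each of the other entries is $|f_k|$ or $|F_k|$.
\end{asser}

\begin{proof}
Let $\mathbf n'$ be the list without the entry $\delta$. Then
\begin{equation*}
p_k(n)\;=\;W_k(\mathbf n')+p(\delta)\;\ge\;p_k(n-\delta)+p(\delta)\;.
\end{equation*}
We evaluate both sides by \eqref{two}. If $\delta<j$, we obtain
$p(j)\ge p(j-\delta)+p(\delta)$, against \eqref{strict}. If
$j<\delta<q$, we obtain $p(q)+p(j)\ge p(q+j-\delta)+p(\delta)$, against
Assertion \ref{concave}. If $\delta=j$, the list $\mathbf n'$ is tight.
Its stack is then a copy of $Q_k$ by Assertion \ref{cube}, which gives
the last claim.

It remains to exclude $\delta>q$. In this case $r=\ell+1$, because
$n<(\ell+2)q$. Write $n_t=q+w_t$, so that $w_t\ge1$ and $\sum_tw_t=j$.
Applying \eqref{iso} successively to $f_k,f_k^+,\dots$ expresses
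$p(q+w)-p(q)$ as a sum of values of $p_{k-2}$ whose arguments add up to
$w$. By \eqref{strict}, $p(q+w)\ge p(q)+p_{k-2}(w)$ for all $w\ge0$.
Therefore
\begin{equation*}
p_k(n)\;=\;W_k(\mathbf n)\;\ge\;2q+(\ell+1)p(q)+W_{k-1}(\mathbf w)\;,
\end{equation*}
that is, $W_{k-1}(\mathbf w)\le p(j)$. The stack of $\mathbf w$ is thus
a minimizer of volume $j$ in $\bb Z^{k-1}$ with $\ell+1$ nonempty slices
in one direction. This contradicts the induction hypothesis and
Assertion \ref{conn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Let $A\subset\bb Z^k$ be a minimizer of volume $n$. It is enough to show
that $A$ contains a copy of $Q_k$. Indeed, by Assertion \ref{super} the
rest of $A$ is then a minimizer of volume $j$ lying in a face, and the
induction hypothesis applies to it.

As $n>\ell^k$, there is a direction in which $A$ has at least $\ell+1$
nonempty slices. By (M), a smallest one, $X$, is extreme. By Assertion
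\ref{lists}, $|X|\in\{j,q\}$. If $|X|=j$, then by \eqref{peel} removing
$X$ leaves a minimizer of volume $|Q_k|$, which is a copy of $Q_k$.

Suppose that $|X|=q$, so that $X$ is a copy of $f_k$ by Assertion
\ref{cube}. If $X$ is contained in every nonempty slice, then $A$
contains a copy of $f_k\times\{1,\dots,\ell+1\}$, and we are done.
Otherwise, take a nonempty slice $Y$ with $X\not\subset Y$. In the list
of volumes of the nonempty slices, replace $|X|$ and $|Y|$ by
$|X\cap Y|$ and $|X\cup Y|$.

By (M) the largest entry does not increase, while by \eqref{stack} the
value of $W_k$ cannot decrease. In view of \eqref{sub}, the new list is
tight, $e(X,Y)=0$, both $X\cap Y$ and $X\cup Y$ are minimizers, and
\begin{equation*}
p(|X|)+p(|Y|)\;=\;p(|X\cap Y|)+p(|X\cup Y|)\;.
\end{equation*}
By \eqref{strict}, $X\cap Y$ is not empty. Since $|X\cap Y|<q$,
Assertion \ref{lists} shows that $|X\cap Y|=j$ and that $|X\cup Y|$ is
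$|f_k|$ or $|F_k|$. Hence $X\cap Y\in\mf P_{k-1}$ and, by Assertion
\ref{cube}, $X\cup Y$ is a box with sides at least $\ell$. The sets
$X\setminus Y$ and $Y\setminus X$ are nonempty, because
$|Y|\ge|X|>j$, and no bond joins them. This contradicts Assertion
\ref{conn}.
\end{proof}

\section{Proof of Theorem \ref{mt2}}
\label{sec5}

We begin with the energy profile $E_k(n)=p_k(n)-hn$.

\begin{asser}
\label{profile}
\begin{itemize}
\item[(a)] For $1\le k\le d$, the maximum of $E_k$ is $\Gamma_k$ and is
attained only at $m_k$. Moreover, $E_k(n)\to-\infty$ as $n\to\infty$.
\item[(b)] $E_d(n)>0$ for $1\le n\le m_d$. For $2\le k\le d$,
$E_{k-1}(u)>0$ for $1\le u\le|f_k|$.
\item[(c)] For $2\le k\le d$ and $0\le u\le|f_k|$,
\begin{equation*}
E_d(m_d-m_{k-1}+u)\;=\;\Gamma_d-\Gamma_{k-1}+E_{k-1}(u)\;.
\end{equation*}
\end{itemize}
\end{asser}

\begin{proof}
For a box $B$ with sides $b_i$, let $\kappa(B)=\sum_i2/b_i$, so that
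$\bb H(B)=|B|(\kappa(B)-h)$. A quasi-cube of $\bb Z^{k-1}$ with $a$
sides $\ell_k+1$ and all other sides $\ell_k$ has
\begin{equation*}
\kappa-h\;=\;\frac{2(\alpha_k-a)}{\ell_k(\ell_k+1)}\;\cdot
\end{equation*}
By \eqref{hyp}, $\kappa(f_k)>h>\kappa(F_k)$.

Claim (a) is clear for $k=1$. Let $k\ge2$. Along the sequence of
quasi-cubes of $\bb Z^k$, the increment $\bb H(B^+)-\bb H(B)$ is the
energy of a largest face of $B$. This face fits in a copy of $f_k$ if
$|B|<|Q_k|$, and contains a copy of $F_k$ otherwise. The increment is
thus positive in the first case and negative in the second, so
$\bb H(B)$ is maximal only at $Q_k$. By \eqref{iso},
$E_k(|B|+u)=\bb H(B)+E_{k-1}(u)$ for $0\le u\le|B^+|-|B|$. Claim (a)
follows by induction, using \eqref{sizes}.

The same identity, applied to $Q_k,\dots,Q_d$ in turn, gives (c). At
each step the volume placed on the face is admissible because
$|Q_{i-1}^+|<|f_i|$.

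If $X$ is a subset of a box $B$, at least $|X|/b_i$ lines in direction
$i$ meet $X$, and so $P(X)\ge\kappa(B)|X|$. By Assertion \ref{chain}, a
quasi-cube contains a minimizer of each smaller volume. Applying this to
$f_k$, and to the $d$-dimensional cube of side $\ell_d+1<2d/h$, proves
(b).
\end{proof}

A subset of $\Lambda$ with at most $2m_d$ sites misses a hyperplane in
every direction. Cutting the torus along these hyperplanes identifies it
with a subset of $\bb Z^d$ of the same perimeter, and we do so without
further comment. Let
\begin{equation*}
\mf B=\{\sigma:|\sigma|=m_d\}\;,\qquad
\mf U=\{\sigma:|\sigma|\le2m_d\,,\ \bb H(\sigma)>\Gamma_d\}\;.
\end{equation*}
The energy is at least $\Gamma_d$ on $\mf B$. It equals $\Gamma_d$ on
$\mf S$ and $\Gamma_d-2+h$ on $\mf P$.

For $\xi=(B_d,\dots,B_1)\in\mf S$, let $\xi^-=\xi\setminus B_1\in\mf P$.
We denote by $\xi^+$ any of the one or two configurations obtained from
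$\xi$ by adding a site of $\Phi_2$ adjacent to $B_1$.

\begin{asser}
\label{local}
Every configuration with $m_d-1$ plus spins belongs to $\mf P\cup\mf U$.
Adding a site to an element of $\mf P$ gives an element of
$\mf S\cup\mf U$. All neighbors of $\xi\in\mf S$, other than $\xi^-$ and
the configurations $\xi^+$, belong to $\mf U$.
\end{asser}

\begin{proof}
Perimeters are even. By Theorem \ref{mt1}, a configuration with $m_d-1$
plus spins which is not in $\mf P$ has energy at least $\Gamma_d+h$.

Let $\eta=(B_k,\dots,B_2)\in\mf P_k$. We claim that every site of $\eta$
has at least $k$ neighbors in $\eta$, and that a site $x\notin\eta$ has
at most $k-1$, with equality if and only if
$(B_k,\dots,B_2,\{x\})\in\mf S_k$. This is clear for $k=2$. For $k\ge3$,
a site of $B_k$ has at least $k$ neighbors in $B_k$, since all sides are
at least $2$. A site outside the box $B_k\cup\Phi_k$ has at most one
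neighbor in $\eta$. A site of $\Phi_k$ has exactly one neighbor in
$B_k$, and the claim follows by induction.

Adding a site with $s$ plus neighbors changes the energy by $2(d-s)-h$.
This proves the second statement. It also shows that a flip from $\xi$
which does not raise the energy either removes a site with at most $d-1$
plus neighbors, or adds a site with at least $d$. In the first case the
site is $B_1$. In the second it is adjacent to $B_1$ and has $d-1$
neighbors in $\xi^-$, so it lies in a face of $B_2$. This face is
$\Phi_2$, because sites in distinct faces of a rectangle are not
adjacent.
\end{proof}

\begin{asser}
\label{paths}
There is $\varepsilon>0$ with the following property. Every
$\eta\in\mf P$ is joined to $\mi$, and every $\xi^+$ with $\xi\in\mf C$
is joined to $\pl$, by a monotone path of height at most
$\Gamma_d-\varepsilon$.
\end{asser}

\begin{proof}
From $\eta$, erase $B_2,B_3,\dots,B_d$ in this order, each through the
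minimizers given by Assertion \ref{chain}.

From $\xi^+$, first fill the segment $\Phi_2$ through intervals. Suppose
that $\Phi_i$ has just been filled. Since this face is large,
$B_i\cup\Phi_i$ is a quasi-cube. It is the smallest box containing
$(B_i,\dots,B_1)$, so for $i<d$ it lies in the quasi-cube $\Phi_{i+1}$.
Enlarge it to $\Phi_{i+1}$ by Assertion \ref{chain}. For $i=d$, enlarge
it in $\bb Z^d$ to a cube of side $L$ and project the path on the torus.
The projection preserves volumes and does not increase perimeters.

Each set met in these constructions consists, for some $1\le i\le d$, of
the boxes $B_d,\dots,B_{i+1}$ and of an $i$-dimensional minimizer $X$.
We have $|X|<m_i$ on the first path and, by \eqref{sizes}, $|X|>m_i$ on
the second. By \eqref{add}, the energy of this set is
$\Gamma_d-\Gamma_i+E_i(|X|)$. Assertion \ref{profile}(a) concludes the
proof.
\end{proof}

The next assertion shows that the elements of $\mf S\setminus\mf C$ are
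dead ends. The volume alone cannot detect this, because $E_d<\Gamma_d$
beyond $m_d$. We count instead the plus spins inside and outside a
suitable tower.

\begin{asser}
\label{trap}
Every path from $\xi\in\mf S\setminus\mf C$ to $\pl$ visits
$\mf P\cup\mf U$.
\end{asser}

\begin{proof}
Choose $k$ such that the face $\Phi_k$ of $\xi$ is small. As
$B_k\cup\Phi_k$ is the smallest box containing $(B_k,\dots,B_1)$,
\begin{equation*}
T\;=\;(B_d,\dots,B_{k+1},B_k\cup\Phi_k)
\end{equation*}
is a tower. It contains $\xi$ and has $m_d-m_{k-1}+|f_k|$ sites. For
$\sigma\in\Omega$, let
\begin{equation*}
u(\sigma)=|\sigma\cap T|-m_d+m_{k-1}\;,\qquad
w(\sigma)=|\sigma\setminus T|\;,
\end{equation*}
so that $u\le|f_k|$. If $u(\sigma)\ge0$ and $w(\sigma)\le m_{k-1}$, then
$|\sigma\cup T|\le2m_d$. By \eqref{sub}, Assertion \ref{profile}(c) and
Assertion \ref{super},
\begin{equation}
\label{uw}
\begin{aligned}
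\bb H(\sigma)\;&\ge\;\bb H(\sigma\cap T)+\bb H(\sigma\cup T)-\bb H(T)\\
&\ge\;\Gamma_d-\Gamma_{k-1}+E_{k-1}(u(\sigma))+E_{k-1}(w(\sigma))\;.
\end{aligned}
\end{equation}

The set $\mc W=\{u\ge m_{k-1},\,w<m_{k-1}\}$ contains $\xi$ but not
$\pl$. The path therefore has a step from some $\sigma\in\mc W$ to some
$\sigma'\notin\mc W$. If $w(\sigma')=m_{k-1}$, then by \eqref{uw} and
Assertion \ref{profile}(b),
\begin{equation*}
\bb H(\sigma')\;\ge\;\Gamma_d+E_{k-1}(u(\sigma'))\;>\;\Gamma_d\;,
\end{equation*}
so that $\sigma'\in\mf U$. Otherwise $u(\sigma)=m_{k-1}$, and the step
removes a plus spin. If $w(\sigma)\ge1$, then
$\bb H(\sigma)\ge\Gamma_d+E_{k-1}(w(\sigma))>\Gamma_d$, and
$\sigma\in\mf U$. If $w(\sigma)=0$, then $|\sigma'|=m_d-1$, and
$\sigma'\in\mf P\cup\mf U$ by Assertion \ref{local}.
\end{proof}

\begin{lemma}
\label{gate}
Every path from $\mi$ to $\pl$ visits $\mf C\cup\mf U$.
\end{lemma}

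\begin{proof}
Suppose that the path avoids $\mf U$, and consider its last
configuration with $m_d-1$ plus spins. By Assertion \ref{local}, this
configuration is in $\mf P$ and the next one, $\xi$, is in $\mf S$. From
$\xi$ on, the path avoids $\mf P\cup\mf U$. By Assertion \ref{trap},
$\xi\in\mf C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
The set $\mf C$ is not empty, because $Q_{k-1}^+$ fits in $F_k$ for
$k\ge3$. For $\xi\in\mf C$, Assertion \ref{paths} provides a path from
$\mi$ to $\pl$ through $\xi^-,\xi,\xi^+$, on which all configurations
other than $\xi$ have energy below $\Gamma_d$. By Lemma \ref{gate},
every path from $\mi$ to $\pl$ has height at least $\Gamma_d$, and those
of height $\Gamma_d$ visit $\mf C$.
\end{proof}

\section{Proofs of Propositions \ref{mt3} and \ref{mt4}}
\label{sec6}

The energies of the configurations with at most $2m_d$ plus spins lie in
a finite set which does not depend on $L$. Decreasing $\varepsilon$, we
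may thus assume that $\bb H\ge\Gamma_d+\varepsilon$ on $\mf U$. The sets
$\mf B$ and $\mf U$ have at most $(|\Lambda|+1)^{2m_d}$ elements. By
Lemma \ref{l1} and Assertion \ref{paths}, for $\eta\in\mf P$ and
$\xi\in\mf C$,
\begin{equation}
\label{n1}
\bb P_\eta[\tau_{\mf B}<\tau_\mi]=\mf r\;,\qquad
\bb P_{\xi^+}[\tau_{\mf B}<\tau_\pl]=\mf r\;.
\end{equation}
The same lemma with $E=\Gamma_d$ gives, for $\xi\in\mf C$ and
$\zeta\in\mf S$,
\begin{equation}
\label{n2}
\bb P_\mi[\tau_{\mf U}<\tau_{\mf C}]=\mf r\;,\quad
\bb P_{\xi^+}[\tau_{\mf U}<\tau_{\mf C}]=\mf r\;,\quad
\bb P_\zeta[\tau_{\mf U}<\tau_{\mf P}]=\mf r\;.
\end{equation}
Let $\gamma=\mu(\mi)e^{-\beta\Gamma_d}$ be the common weight of the
elements of $\mf S$.

\begin{proof}[Proof of Proposition \ref{mt3}]
The first claim follows from Lemma \ref{gate} and \eqref{n2}.

Fix $\xi\in\mf C$ and consider the sum \eqref{J} defining
$J_{\mf C}(\xi)$. The neighbors of $\xi$ in $\mf U$ contribute
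$\gamma\,\mf r$, and by \eqref{n1} the neighbor $\xi^-$ contributes
$\gamma(1+\mf r)$. Every path from $\xi^+$ to $\mi$ visits
$\mf C\cup\mf U$, for otherwise, joined to the path of Assertion
\ref{paths}, it would contradict Lemma \ref{gate}. By \eqref{n2}, each
$\xi^+$ thus contributes $\gamma\,\mf r$. Hence
$J_{\mf C}(\xi)=\gamma(1+\mf r)$, and Lemma \ref{l2} gives the
asymptotically uniform law.

From $\xi\in\mf C$ the chain jumps at rate one to $\xi^-$ and to each
$\xi^+$, and the total rate of the other jumps is negligible. There is
one configuration $\xi^+$ if $B_1$ is an endpoint of $\Phi_2$, and there
are two otherwise. From $\zeta\in\mf S\setminus\mf C$, by Assertion
\ref{trap} and \eqref{n2}, the chain hits $\mf P$ before $\pl$ with
probability $1+\mf r$. Since $\mf B$ separates $\mf P$ from $\pl$ and
$\xi^+$ from $\mi$, \eqref{n1} yields
\begin{equation}
\label{comm}
\bb P_\zeta[\tau_\pl<\tau_\mi]\;=\;\omega(\zeta)+\mf r\;,\qquad
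\zeta\in\mf S\;,
\end{equation}
which is the last claim.
\end{proof}

\begin{asser}
\label{count}
We have $\sum_{\xi\in\mf C}\omega(\xi)=K_d\,|\Lambda|$.
\end{asser}

\begin{proof}
An element of $\mf C_k$ determines its boxes. Indeed, by \eqref{sizes},
$(B_{k-1},\dots,B_1)$ is its only nonempty slice, in any direction, with
fewer than $|f_k|$ sites. The smallest box containing it is a copy of
$Q_k^+$, which has $a_k+1$ sides $\ell_k+1$. Let $S_k$ be the sum of
$\omega$ over the elements of $\mf C_k$ for which this box is
prescribed.

The face $\Phi_k$ may be any extreme slice of the box orthogonal to a
side $\ell_k+1$, which leaves $2(a_k+1)$ choices. For $k=2$ this gives
\begin{equation*}
S_2\;=\;4\Big\{2\cdot\frac12+(\ell_2-1)\,\frac23\Big\}
\;=\;\frac{4(2\ell_2+1)}3\;\cdot
\end{equation*}
For $k\ge3$ we must then choose a copy of $Q_{k-1}^+$ in $\Phi_k$. Along
each of the $a_k$ sides $\ell_k+1$ of $\Phi_k$, intervals of lengths
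$\ell_{k-1}$ and $\ell_{k-1}+1$ have $g_k+2$ and $g_k+1$ positions,
respectively. Along each of the other $k-1-a_k$ sides they have $g_k+1$
and $g_k$. Exactly $a_{k-1}+1$ of the intervals must be long, so by
\eqref{nu} there are $\nu_k$ copies. Hence
$S_k=2(a_k+1)\nu_kS_{k-1}$. Finally, the torus contains
$\binom d{a_d+1}|\Lambda|$ copies of $Q_d^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mt4}]
Let $\xi\in\mf B$. Only the neighbors $\eta$ with $m_d-1$ plus spins
contribute to $J_{\mf B}(\xi)$. By Assertion \ref{local}, either one of
$\eta$, $\xi$ belongs to $\mf U$, and then
$\mathsf c(\xi,\eta)\le\gamma e^{-\beta\varepsilon}$, or $\xi\in\mf S$
and $\eta=\xi^-$. By \eqref{n1},
\begin{equation*}
J_{\mf B}(\xi)\;=\;\gamma\,\big(\mathbf 1\{\xi\in\mf S\}+\mf r\big)\;.
\end{equation*}
Lemma \ref{l2}, \eqref{comm} and Assertion \ref{count} now give
\begin{equation}
\label{caps}
\Cap(\mi,\mf B)=\gamma\,(|\mf S|+\mf r)\;,\qquad
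\Cap(\mi,\pl)=\gamma\,(K_d|\Lambda|+\mf r)\;,
\end{equation}
and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{mt5}}
\label{sec7}

It remains to rule out other deep wells, with bounds that are uniform in
$L$. Let $\mc M=\{\mi,\pl\}$. The paths used in the next proof come from
\cite{bm}, where they are credited to a communication of E. Olivieri. We
turn them into a Poincar\'e-type inequality.

\begin{lemma}
\label{wells}
We have $\mu(\pl)=1+\mf r$ and
$\max_\sigma\bb E_\sigma[\tau_{\mc M}]=e^{\beta\Gamma_d}\,\mf r$.
\end{lemma}

\begin{proof}
Let $n_*$ be the least $n\ge1$ such that $E_d(n)\le0$. By Assertion
\ref{profile}(b), $n_*>m_d$. Decrease $\varepsilon$ so that
$E_d(n)\ge\varepsilon$ for $1\le n<n_*$. A cube of side
$b=\lfloor2d/h\rfloor+1$ has negative energy, so $n_*\le b^d$. As
$b\le2\ell_d+2<L$, its subsets have the same energy in $\Lambda$ and in
$\bb Z^d$.

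For $\sigma\notin\mc M$, choose adjacent sites $x\in\sigma$ and
$y\notin\sigma$. By Assertion \ref{chain}, some cube of side $b$
contains minimizers
$D_1=\{x\}\subset D_2=\{x,y\}\subset\dots\subset D_{n_*}$ with
$|D_i|=i$. Let $\sigma_i=\sigma\cup D_i$ and $\sigma^*=\sigma_{n_*}$.
The set $\sigma\cap D_i$ is nonempty and has fewer than $n_*$ sites, so
its energy is at least $\varepsilon$. By \eqref{sub},
\begin{equation*}
\bb H(\sigma_i)\;\le\;\bb H(\sigma)+E_d(i)-\varepsilon\;.
\end{equation*}
Hence $\mu(\sigma)\le e^{\beta(\Gamma_d-\varepsilon)}\mu(\sigma_i)$ for
all $i$, and $\mu(\sigma)\le e^{-\beta\varepsilon}\mu(\sigma^*)$.

A given configuration is of the form $\sigma_i$ for at most
$N=(|\Lambda|+1)^{n_*}$ choices of $\sigma$. In particular
$\mu(\Omega\setminus\mc M)\le Ne^{-\beta\varepsilon}$. Since
$\mu(\mi)\le e^{-\beta h}$, this proves the first claim.

Let $\varphi$ vanish on $\mc M$. As $\sigma_1=\sigma$,
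\begin{equation*}
\varphi(\sigma)^2\;\le\;2\varphi(\sigma^*)^2
+2n_*\sum_{i<n_*}[\varphi(\sigma_{i+1})-\varphi(\sigma_i)]^2\;.
\end{equation*}
Multiply by $\mu(\sigma)$ and sum over $\sigma\notin\mc M$. With the
norm of $L^2(\mu)$, we obtain
\begin{equation*}
\|\varphi\|^2\;\le\;2Ne^{-\beta\varepsilon}\|\varphi\|^2
+2n_*Ne^{\beta(\Gamma_d-\varepsilon)}\,\mc D(\varphi)\;.
\end{equation*}
In the range \eqref{range}, for large $\beta$, this gives
$\|\varphi\|^2\le\rho\,\mc D(\varphi)$ with
$\rho=4n_*Ne^{\beta(\Gamma_d-\varepsilon)}$. The semigroup killed on
$\mc M$ therefore has norm at most $e^{-t/\rho}$, and
$\mu(\sigma)\bb P_\sigma[\tau_{\mc M}>t]\le e^{-t/\rho}$. Integrating
the resulting bound, truncated at $1$, we get
\begin{equation*}
\bb E_\sigma[\tau_{\mc M}]\;\le\;\rho\,\big(1-\log\mu(\sigma)\big)
\;\le\;C\beta|\Lambda|\,\rho\;,
\end{equation*}
which proves the second claim.
\end{proof}

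\begin{proof}[Proof of Theorem \ref{mt5}]
Let $\theta=\mu(\mi)/\Cap(\mi,\pl)$. By \eqref{caps},
$\theta=(1+\mf r)e^{\beta\Gamma_d}/(K_d|\Lambda|)$. Under $\bb P_\mi$,
write $\tau_\pl=T_0+T_1+T_2$, where $T_0$, $T_1$, $T_2$ are the times
spent before $\tau_\pl$ in $\{\mi\}$, in $\{1\le|\sigma|<m_d\}$ and in
$\{|\sigma|\ge m_d\}$, respectively.

The variable $T_0$ is the holding time at $\mi$ of the trace of the
chain on $\mc M$. It is a geometric sum of independent exponential
variables, hence exponential, and its mean is $\theta$. By \eqref{occ},
\begin{equation*}
\bb E_\mi[T_1]\;\le\;\theta\sum_{1\le|\sigma|<m_d}e^{-\beta\bb H(\sigma)}
\;=\;\theta\,\mf r\;.
\end{equation*}
To bound $T_2$, cut the trajectory into excursions from $\mi$, each
stopped on reaching $\mc M$. The number of those which visit $\mf B$, up
to and including the one which ends at $\pl$, has mean
$\Cap(\mi,\mf B)/\Cap(\mi,\pl)$. This ratio is bounded, by \eqref{caps}
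and because $|\mf S|\le C|\Lambda|$. An excursion contributes to $T_2$
only after it has hit $\mf B$. By the strong Markov property and Lemma
\ref{wells},
\begin{equation*}
\bb E_\mi[T_2]\;\le\;C\max_\sigma\bb E_\sigma[\tau_{\mc M}]
\;=\;\theta\,\mf r\;.
\end{equation*}
This proves the formula for the mean and the exponential limit.

Let $\mf g$ be the spectral gap. The function
$\sigma\mapsto\bb P_\sigma[\tau_\mi<\tau_\pl]$ has Dirichlet form
$\Cap(\mi,\pl)$ and variance at least $\mu(\mi)\mu(\pl)$. Hence
$\mf g\le1/(\theta\mu(\pl))=(1+\mf r)/\theta$.

Conversely, subtract a constant from an eigenfunction associated with
$\mf g$ to obtain a nonzero function $\varphi$ with $\varphi(\pl)=0$ and
$\mc D(\varphi)\le\mf g\|\varphi\|^2$. Thus $\mf g$ is at least the
principal eigenvalue of the chain killed at $\pl$. The inverse of that
eigenvalue is the mean of $\tau_\pl$ under a quasi-stationary law.
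Therefore,
\begin{equation*}
\mf g^{-1}\;\le\;\max_\sigma\bb E_\sigma[\tau_\pl]\;\le\;
\max_\sigma\bb E_\sigma[\tau_{\mc M}]+\bb E_\mi[\tau_\pl]
\;=\;(1+\mf r)\,\theta\;. \qedhere
\end{equation*}
\end{proof}

\end{document}
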